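\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\giv}{\,|\,}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short construction of the CLE volume measure]{A short construction of the conformally covariant volume measure on conformal loop ensembles}
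\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Schoug showed that the carpet or gasket of a $\CLE_\kappa$, $\kappa\in(8/3,8)$, carries a conformally covariant measure compatible with the Markov property, and that this measure is unique up to a constant factor. We give a short proof which does not use Liouville quantum gravity and needs no separate argument for $\kappa=4$. The measure is a limit of normalized negative powers of the conformal radius of the loop around a point, and the proof rests on a single covariance bound.
\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.20cm plus1mm minus1mm}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{conformal loop ensemble} $\CLE_\kappa$, $\kappa\in(8/3,8)$, is a random countable family of non-crossing $\SLE_\kappa$-type loops in a domain $D$ \cite{She,SW}. Throughout, domains are simply connected proper open subsets of $\CC$, and ensembles are non-nested. A loop \emph{surrounds} a point if it has non-zero winding number around it. The points of $D$ which no loop surrounds form the \emph{carpet} ($\kappa\le4$) or \emph{gasket} ($\kappa>4$), which we denote by $\Upsilon$. Its dimension is \cite{SSW,NW,MSunW}
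\begin{equation}\label{eq:d}
 d=2-\alpha=1+\frac2\kappa+\frac{3\kappa}{32},\qquad\text{where}\quad
 \alpha=\Big(1-\frac\kappa8\Big)\Big(\frac34-\frac2\kappa\Big).
\end{equation}

Miller and Schoug \cite{MS} proved that $\Upsilon$ has a canonical volume measure, and our aim is to give a direct proof of their theorem. To state it, let $\Gamma$ be a $\CLE_\kappa$ in $D$ and let $U\subseteq D$ be open. A loop \emph{stays in} $U$ if it does not meet $D\setminus U$. Take all points surrounded by loops which do not stay in $U$, and let $U^\Gamma$ be the complement in $U$ of their closure. For a component $V$ of $U^\Gamma$, write $\Gamma_V=\{\CL\in\Gamma:\CL\subseteq\ol V\}$.

\begin{defin}\label{def}
A \emph{volume measure on $\CLE_\kappa$} is a family $(\p_D)$, indexed by domains, of laws of pairs $(\Gamma,\Xi)$. Under $\p_D$, $\Gamma$ is a $\CLE_\kappa$ in $D$, and $\Xi$ is a Borel measure on $D$ which is supported on $\Upsilon$ and is a.s.\ a function of $\Gamma$. We require the following.
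\begin{enumerate}[(i)]
\item \emph{Conformal covariance.} If $\varphi\colon D\to\wt D$ is conformal, $(\Gamma,\Xi)\sim\p_D$ and $(\varphi(\Gamma),\wt\Xi)\sim\p_{\wt D}$, then a.s.\ $\wt\Xi(\varphi(A))=\int_A|\varphi'|^d\,d\Xi$ for all Borel $A\subseteq D$.
\item \emph{Markov property.} Let $U\subseteq D$ be a domain and $V$ a component of $U^\Gamma$. Given $\Gamma\setminus\Gamma_V$ and $\Xi|_{D\setminus V}$, the pair $(\Gamma_V,\Xi|_V)$ has law $\p_V$.
\item \emph{Finite mean.} $\E[\Xi(A)]<\infty$ for compact $A\subseteq D$.
\end{enumerate}
\end{defin}

\begin{thm}[{\cite[Theorem~1.2]{MS}}]\label{thm}
For every $\kappa\in(8/3,8)$ there is a volume measure $(\p_D)$ on $\CLE_\kappa$ with $\Xi(D)>0$ a.s. For any other volume measure $(\wt\p_D)$ there is a constant $K\ge0$ such that, for every $D$, the law of $(\Gamma,K\Xi)$ under $\p_D$ is $\wt\p_D$.
\end{thm}

\begin{rmk}
As in \cite[Proposition~5.2]{MS}, both families in the uniqueness statement have the exponent~\eqref{eq:d}. In~(ii), a component is specified in the usual way: one fixes $x\in U$ and, on the event $x\in U^\Gamma$, takes the component containing~$x$.
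\end{rmk}

Our construction is explicit. Let $R(z)$ be the conformal radius, seen from $z$, of the loop which surrounds $z$. We show that
\begin{equation}\label{eq:formula}
 \Xi(dz)=\lim_{s\uparrow\alpha}\frac{R(z)^{-s}}{m(s)}\,dz,
\end{equation}
where $m(s)$ is the mean of $R(0)^{-s}$ in the unit disk $\D$. For each $s$ the measure on the right already has the Markov property and is covariant with exponent $2-s$. Since $m(s)\to\infty$, its mass moves onto $\Upsilon$ as $s\uparrow\alpha$.

The issue is therefore convergence. For this it is enough to bound the covariance of the densities at $z$ and $w$ by a constant times $|z-w|^{-2\alpha}$. Near the diagonal this is much weaker than the order $|z-w|^{-\alpha}$ which one expects for a set of dimension $2-\alpha$. The weaker bound is easy to prove, and it suffices, because~\eqref{eq:d} gives
\begin{equation}\label{eq:gap}
 0<2\alpha<1-\frac\kappa8\qquad\text{for all }\kappa\in(8/3,8).
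\end{equation}

\subsection*{Related work}
For $\kappa\ne4$, the measure is obtained in \cite{MS} by averaging out the field from the Liouville quantum gravity measures of \cite{MSW1,MSW2}, which are built using growth-fragmentations. The case $\kappa=4$ is reached there by a subsequential limit, and a further argument shows that this limit does not charge the loops. None of these steps is needed here. Our uniqueness proof, on the other hand, is a shortened form of the one in \cite[Section~5]{MS}. We do not discuss the separate result of \cite{MS} on the natural parameterization of $\SLE$.

Cai and Li \cite{CL} construct and characterize natural measures on several fractals, including $\Upsilon$. Miller and Yuan \cite{MY} start from the measure of \cite{MS} and use resampling estimates for $\CLE$ to identify it with the Minkowski content and to bound all its moments. We do not recover those results. For $\kappa=6$ and $\kappa=4$ there are also constructions from lattice models \cite{GPS,AHL}.

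Several ideas below are borrowed. Approximations like~\eqref{eq:formula} were considered by Schoug, Sep\'ulveda and Viklund \cite{SSV} for two-valued sets of the Gaussian free field; see also \cite{PS}. Building a fractal measure from its conditional intensities goes back to Lawler and Sheffield \cite{LS}. Nacu and Werner \cite{NW} used the loop-soup for second moment estimates on the carpet. The one-point martingale of Section~\ref{sec:nonsimple} appears in \cite{SSW}, and comparing a cross-variation with the decrease of the Green's function is familiar from couplings of $\SLE$ with the free field \cite{SS}.

\subsection*{Outline}
Section~\ref{sec:prel} lists the facts about $\CLE$ that we use and defines the approximating measures. Section~\ref{sec:two} contains the covariance bound. Existence is proved in Section~\ref{sec:exist} and uniqueness in Section~\ref{sec:unique}.

\section{Preliminaries}\label{sec:prel}

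We write $\mu(f)=\int f\,d\mu$, and $dz$ for Lebesgue measure. The \emph{intensity} of a random measure $\mu$ is the measure $A\mapsto\E[\mu(A)]$. The parameter $s$ always lies in $[\alpha/2,\alpha)$. The letter $C$ denotes finite constants which depend only on $\kappa$.

\subsection{Conformal radius}

If $O$ is an open set whose component containing $z$ is a domain, then $r_O(z)$ denotes the conformal radius of that component seen from $z$. It is increasing in $O$ and is at least $\dist(z,\partial O)$. We abbreviate $r(z)=r_\D(z)=1-|z|^2$.

Let $f\colon\D\to D$ be conformal with $f(0)=z$ and $f(x)=w\neq z$. The Green's function of $D$ is $G_D(z,w)=-\log|x|$, and
\begin{equation}\label{eq:distortion}
 r_D(z)\,r_D(w)\ge|z-w|^2\big(2\sinh G_D(z,w)\big)^2 .
\end{equation}
This is a form of the classical distortion bound $|g'(\zeta)|\ge1-|\zeta|^{-2}$ for univalent functions $g(\zeta)=\zeta+O(1)$ on $\{|\zeta|>1\}$, the one-point case of Goluzin's inequalities \cite[Chapter~4]{Dur}. Indeed, take $g(\zeta)=f'(0)/(f(1/\zeta)-z)$ and $\zeta=1/x$, and use $r_D(z)=|f'(0)|$ and $r_D(w)=|f'(x)|(1-|x|^2)$.

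\subsection{Conformal loop ensembles}

The law of $\CLE_\kappa$ is conformally invariant. No point is surrounded by two loops, and each fixed point is a.s.\ surrounded by one. If $\CL$ surrounds $z$, we set $R(z)=r_{D\setminus\CL}(z)$. We use the following standard facts.

\begin{itemize}
\item \textbf{Restriction} (\cite{SW} for $\kappa\le4$, \cite[Lemma~3.2]{GMQ} for $\kappa>4$). Let $U\subseteq D$ be a domain. The families $\Gamma_V$, where $V$ ranges over the components of $U^\Gamma$, partition the loops which stay in $U$. Given all the other loops, they are independent $\CLE_\kappa$'s in the respective domains $V$.

\item \textbf{Size of the loops.} In $\D$, for each $\epsilon>0$, a.s.\ only finitely many loops have diameter greater than $\epsilon$ \cite{SW,IG4}. The loops are built from $\SLE_\kappa$ arcs \cite{She,SW} and a.s.\ have Hausdorff dimension at most $1+\kappa/8$ \cite{RS}.

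\item \textbf{Law of the conformal radius} \cite{SSW}. For $z\in D$ and $s<\alpha$,
\begin{equation}\label{eq:ssw}
 \E[R(z)^{-s}]=m(s)\,r_D(z)^{-s},\qquad
 m(s)=\frac{-\cos(4\pi/\kappa)}{\cos\big(\pi\sqrt{(1-4/\kappa)^2+8s/\kappa}\,\big)}.
\end{equation}
We only need that $m(s)$ is finite and tends to $\infty$ as $s\uparrow\alpha$.
\end{itemize}

The two constructions of $\CLE_\kappa$ which we recall next are used only in Section~\ref{sec:two}.

\subsubsection{Loop-soup construction}
A Brownian loop-soup in $D$ is a Poisson point process of loops, and those of its loops which lie in a subdomain form a loop-soup there. For $\kappa\le4$ and a suitable intensity depending only on $\kappa$, the outer boundaries of its outermost clusters form a $\CLE_\kappa$ in $D$ \cite{SW}.

\subsubsection{Exploration tree}\label{sec:tree}
For $\kappa\in(4,8)$, a $\CLE_\kappa$ in $\D$ is defined from a family of radial $\SLE_\kappa(\kappa-6)$ curves $\eta^z$ from $1$ to $z\in\D$ \cite{She}; see also \cite[Sections~2.1--2.2]{MSunW}. Two branches $\eta^z$, $\eta^w$ coincide, up to parameterization, until they separate $z$ from $w$. Given this common part, they are independent.

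Let $D^z_t$ be the component of $\D\setminus\eta^z([0,t])$ containing $z$, with time chosen so that $r_{D_t^z}(z)=e^{-t}r(z)$. The conformal maps $g_t\colon D^z_t\to\D$ with $g_t(z)=0$ and $g_t'(z)>0$ satisfy
\begin{equation}\label{eq:loewner}
 \partial_tg_t=g_t\,\frac{W_t+g_t}{W_t-g_t}
\end{equation}
with $W$ continuous and $|W_t|=1$. The angle $\theta_t$ between $W_t$ and the force point is a diffusion in the filtration of $\eta^z$. It starts at $0$ and reflects instantaneously there. Up to its hitting time $T$ of $2\pi$ it solves
\begin{equation}\label{eq:theta}
 d\theta_t=\sqrt\kappa\,dB_t+\frac{\kappa-4}2\cot(\theta_t/2)\,dt,
\end{equation}
where $B$ is a standard Brownian motion. If $\CL$ is the loop surrounding $z$, then $D^z_T$ is the component of $\D\setminus\CL$ containing $z$. Thus $R(z)=e^{-T}r(z)$.

\subsection{The approximating measures}

Let $X_s(z)=R(z)^{-s}/m(s)$ for $z\in D\setminus\Upsilon$, let $X_s=0$ on $\Upsilon$, and set
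\[
 \mu_s(dz)=\mu_s^\Gamma(dz)=X_s(z)\,dz .
\]
By~\eqref{eq:ssw}, the intensity of $\mu_s$ is $r_D(z)^{-s}dz$. For a conformal map $\varphi$ on $D$, a change of variables gives
\begin{equation}\label{eq:covs}
 \mu_s^{\varphi(\Gamma)}(f)=\mu_s^\Gamma\big((f\circ\varphi)\,|\varphi'|^{2-s}\big).
\end{equation}
Since $R(z)$ depends only on the loop around $z$, for each component $V$ of $U^\Gamma$ we have
\begin{equation}\label{eq:local}
 \mu_s^\Gamma|_V=\mu_s^{\Gamma_V},\qquad\text{and}\qquad
 \mu_s^\Gamma|_{D\setminus V}\text{ is a function of }\Gamma\setminus\Gamma_V .
\end{equation}

\section{The covariance bound}\label{sec:two}

In this section $D=\D$, and we prove the following estimate.

\begin{prop}\label{prop:two}
For all distinct $z,w\in\D$ and all $s\in[\alpha/2,\alpha)$,
\[
 \E[X_s(z)X_s(w)]\le r(z)^{-s}r(w)^{-s}+C|z-w|^{-2\alpha}.
\]
\end{prop}

As $|z-w|\le2$, it is enough to prove this with $|z-w|^{-2s}$ in the last term.

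\subsection{Simple conformal loop ensembles}

\begin{proof}[Proof of Proposition~\ref{prop:two} for $\kappa\le4$]
The hyperbolic perpendicular bisector of $z$ and $w$ cuts $\D$ into two domains $H_z\ni z$ and $H_w\ni w$. We have
\[
 \frac{r_{H_z}(z)}{r(z)}=\frac{r_{H_w}(w)}{r(w)}=\frac{|z-w|}{|1-z\ol w|}.
\]
Indeed, all three quantities are M\"obius invariant. For $z=-w=iy$ with $y\in(0,1)$, the two domains are half-disks and all three equal $2y/(1+y^2)$.

Construct $\Gamma$ from a loop-soup. The Brownian loops lying in $H_z$ and those lying in $H_w$ generate independent $\CLE_\kappa$'s in these two domains. Deleting Brownian loops can only shrink the clusters. Hence $R(z)$ and $R(w)$ are at least as large as the corresponding radii in the two independent ensembles. By~\eqref{eq:ssw} and the identity $|1-z\ol w|^2=|z-w|^2+r(z)r(w)$,
\[
 \E[X_s(z)X_s(w)]\le r_{H_z}(z)^{-s}r_{H_w}(w)^{-s}
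 =\Big(\frac1{r(z)r(w)}+\frac1{|z-w|^2}\Big)^{s}.
\]
Since $s<1$, the function $x\mapsto x^s$ is subadditive, and the bound follows.
\end{proof}

\subsection{Non-simple conformal loop ensembles}\label{sec:nonsimple}

Let $\kappa\in(4,8)$. We will follow the conditional expectations of $X_s(z)$ and $X_s(w)$ along the common part of the two branches and bound their cross-variation. Put
\[
 q=\frac{16}\kappa,\qquad\lambda=1-\frac\kappa8,\qquad\text{so that}\quad\frac1q+\frac1q+\lambda=1 .
\]
We first consider a single point.

\begin{lem}\label{lem:one}
The martingale $M^z_t=\E\big[X_s(z)\,\big|\,\eta^z|_{[0,t]}\big]$ is continuous, and there is a process $a^z\ge0$ such that
\[
 d\langle M^z\rangle_t=r_{D^z_t}(z)^{-2s}(a^z_t)^2\,dt
 \qquad\text{and}\qquad
 \E\int_0^\infty(a_t^z)^q\,dt\le C .
\]
\end{lem}

\begin{proof}
Let $p=2-8/\kappa\in(0,1)$ and $\omega(x)=\sin^p(x/2)$. The generator of~\eqref{eq:theta} is $f\mapsto\frac\kappa{2\omega}(\omega f')'$. Write $\E_x$ for expectation when $\theta_0=x$. The Green's function formula for a diffusion reflected at $0$ and stopped at $2\pi$ \cite[Chapter~VII, \S3]{RY} reads
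\begin{equation}\label{eq:green}
 \E_x\int_0^Tf(\theta_t)\,dt=\frac2\kappa\int_x^{2\pi}\frac1{\omega(y)}\int_0^yf(v)\,\omega(v)\,dv\,dy,\qquad f\ge0 .
\end{equation}
Let $h(x)=\E_x[e^{sT}]/m(s)$. We have $m(s)=\E_0[e^{sT}]$, and the diffusion started at $0$ passes through $x$ on its way to $2\pi$, so $h\le1$. From $e^{sT}=1+s\int_0^Te^{s(T-t)}dt$ and the Markov property,
\[
 h(x)=\frac1{m(s)}+s\,\E_x\int_0^Th(\theta_t)\,dt .
\]
By~\eqref{eq:green}, $h$ is therefore continuous on $[0,2\pi]$, and
\[
 h'(x)=-\frac{2s}{\kappa\,\omega(x)}\int_0^xh(v)\,\omega(v)\,dv .
\]
In particular $h''=-\frac{2s}\kappa h-\frac p2\cot(x/2)h'$, and $h'(x)/x$ has a limit at $0$, so $h$ is $C^2$ on $[0,2\pi)$. Moreover $|h'(x)|\le C(2\pi-x)^{-p}$, because $\omega$ is increasing on $[0,\pi]$ and comparable to $(2\pi-x)^p$ on $[\pi,2\pi]$.

The Markov property gives $M_t^z=r(z)^{-s}e^{s(t\wedge T)}h(\theta_{t\wedge T})$. So $M^z$ is continuous, and by It\^o's formula its bracket has the stated form with $a^z_t=\sqrt\kappa\,|h'(\theta_t)|\one_{t<T}$. Finally, $\omega(v)\int_v^{2\pi}\omega(y)^{-1}dy\le C(2\pi-v)$ since $0<p<1$. Hence~\eqref{eq:green} and Fubini's theorem give
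\[
 \E\int_0^\infty(a^z_t)^q\,dt\le C\int_0^{2\pi}(2\pi-v)^{1-pq}\,dv .
\]
This is finite because $pq=2-2(8/\kappa-1)^2<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two} for $\kappa>4$]
Let $\tau=\inf\{t:w\notin D^z_t\}$. For $t<\tau$ write $r_t=r_{D^z_t}$ and
\[
 G_t=G_{D_t^z}(z,w)=-\log|g_t(w)|,\qquad u(t)=\log\frac{r(w)}{r_t(w)} .
\]
Time $t$ for $\eta^z$ is time $u(t)$ for $\eta^w$, and $u(\tau):=u(\tau-)$ is the time at which $\eta^w$ separates the two points.

We first compute the derivatives of $G$ and $u$. Let $\Psi_t=(W_t+g_t(w))/(W_t-g_t(w))$ and $\Pi_t=\re\Psi_t>0$. By~\eqref{eq:loewner} we have $\partial_t\log|g_t(w)|=\Pi_t$ and
\[
 \partial_t\log|g_t'(w)|=\Pi_t+\tfrac12\re(\Psi_t^2-1),\qquad
 \partial_t\log(1-|g_t(w)|^2)=-\tfrac12|\Psi_t-1|^2 .
\]
Since $r_t(w)=(1-|g_t(w)|^2)/|g_t'(w)|$, this yields Hadamard's formulas
\begin{equation}\label{eq:hadamard}
 \partial_tG_t=-\Pi_t,\qquad u'(t)=\Pi_t^2 .
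\end{equation}

By optional stopping, $M_t=M^z_{t\wedge\tau}$ and $N_t=M^w_{u(t\wedge\tau)}$ are continuous non-negative martingales in the filtration of the common part of the branches. The branches are independent given their common part, so $\E[X_s(z)X_s(w)]=\E[M_\tau N_\tau]$. Also $M_0N_0=r(z)^{-s}r(w)^{-s}$. We localize the local martingale $MN-\langle M,N\rangle$ and apply Fatou's lemma. Together with the Kunita--Watanabe inequality, Lemma~\ref{lem:one} and~\eqref{eq:hadamard}, this gives
\[
 \E[M_\tau N_\tau]-M_0N_0\le\E\int_0^\tau|d\langle M,N\rangle_t|
 \le\E\int_0^\tau a^z_t\,a^w_{u(t)}\,\big(r_t(z)r_t(w)\big)^{-s}\,\Pi_t\,dt .
\]
Write $\Pi_t=\Pi_t^{2/q}\,\Pi_t^\lambda$. By H\"older's inequality, the right side is at most
\[
 \Big(\E\int_0^\tau(a^z_t)^q\,dt\Big)^{\frac1q}
 \Big(\E\int_0^\tau(a^w_{u(t)})^q\,\Pi_t^2\,dt\Big)^{\frac1q}
 \Big(\E\int_0^\tau\big(r_t(z)r_t(w)\big)^{-\frac s\lambda}\,\Pi_t\,dt\Big)^{\lambda}.
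\]
The first two factors are bounded by Lemma~\ref{lem:one}, since $\Pi_t^2\,dt=du$. In the third, $\Pi_t\,dt=-dG_t$, so~\eqref{eq:distortion} gives the deterministic bound
\[
 \int_0^\tau\big(r_t(z)r_t(w)\big)^{-s/\lambda}\,\Pi_t\,dt
 \le|z-w|^{-2s/\lambda}\int_0^\infty(2\sinh G)^{-2s/\lambda}\,dG .
\]
By~\eqref{eq:gap}, $2s/\lambda\in[\alpha/\lambda,2\alpha/\lambda]\subseteq(0,1)$, so the last integral is bounded uniformly in $s$. The product of the three factors is thus at most $C|z-w|^{-2s}$.
\end{proof}

\section{Existence of the $\CLE$ volume measure}\label{sec:exist}

From here on, all $\kappa\in(8/3,8)$ are treated together.

\subsection{Convergence and conformal covariance}

We start in $D=\D$. Using~\eqref{eq:gap}, fix $\beta=\beta(\kappa)$ with $1+\kappa/8<\beta<2-2\alpha$. Let $I(\nu)=\iint|z-w|^{-\beta}\nu(dz)\nu(dw)$ be the $\beta$-energy of a measure $\nu$. By Proposition~\ref{prop:two},
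\begin{equation}\label{eq:energy}
 \E[I(\mu_s)]\le\iint_{\D\times\D}\frac{r(z)^{-2\alpha}+r(w)^{-2\alpha}+C|z-w|^{-2\alpha}}{|z-w|^{\beta}}\,dz\,dw\le C,
\end{equation}
since $2\alpha<1$ and $\beta+2\alpha<2$.

The lines of the dyadic grid of mesh $2^{-n}$ cut $\D$ into a finite family $\CQ_n$ of open convex cells. Call a loop \emph{$n$-crossing} if it stays in none of these cells. Let $\F_n$ be the $\sigma$-algebra generated by the $n$-crossing loops. Every loop is $n$-crossing for all large $n$, so $\F_n$ increases to $\sigma(\Gamma)$. A loop which stays in a cell surrounds only points of that cell. Hence each $Q^\Gamma$, $Q\in\CQ_n$, is $\F_n$-measurable, and so is
\[
 O_n=\bigcup_{Q\in\CQ_n}Q^\Gamma .
\]
Now apply the restriction property to each cell, noting that it conditions on the loops in all the other cells as well. We obtain two facts:
\begin{enumerate}[(a)]
\item given $\F_n$, the components of $O_n$ contain independent $\CLE_\kappa$'s;
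\item every point of $\D\setminus(O_n\cup\Upsilon)$ is surrounded by an $n$-crossing loop.
\end{enumerate}
The next lemma shows that the crossing loops contribute nothing in the limit.

\begin{lem}\label{lem:crossing}
For each $n$, $\E[\mu_s(\D\setminus O_n)]\to0$ as $s\uparrow\alpha$.
\end{lem}

\begin{proof}
Let $F$ be the union of the $n$-crossing loops and the part of the grid in $\ol\D$. Each of these loops meets the grid, and only finitely many exceed any given diameter, so $F$ is compact. Its Hausdorff dimension is at most $1+\kappa/8<\beta$. Therefore every probability measure on $F$ has infinite $\beta$-energy \cite[Theorem~4.27]{MP}.

For $\delta\in(0,1)$ let $F_\delta$ be the closed $\delta$-neighborhood of $F$. Let $c_\delta\le4^\beta$ be its capacity, that is, the supremum of $1/I(\nu)$ over probability measures $\nu$ on $F_\delta$. Then $c_\delta\to0$ a.s.\ as $\delta\to0$. Otherwise, weak compactness and the lower semicontinuity of $I$ would produce a probability measure on $F$ with finite energy.

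By the definition of capacity, $\mu_s(F_\delta)^2\le c_\delta I(\mu_s)$. By~(b), $X_s\le\delta^{-\alpha}/m(s)$ on $\D\setminus(O_n\cup F_\delta)$. The Cauchy--Schwarz inequality and~\eqref{eq:energy} thus give
\[
 \E[\mu_s(\D\setminus O_n)]\le\frac{\pi\delta^{-\alpha}}{m(s)}+C\,\E[c_\delta]^{1/2}.
\]
Let $s\uparrow\alpha$ and then $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\Gamma$ be a $\CLE_\kappa$ in a domain $D$. There is a measure $\Xi=\Xi^\Gamma$ on $D$, determined by $\Gamma$ and with intensity $r_D(z)^{-\alpha}dz$, such that as $s\uparrow\alpha$,
\begin{equation}\label{eq:limit}
 \mu_s(f)\to\Xi(f)\ \text{ in }L^1\qquad\text{whenever}\quad\int_D|f|\,(1+r_D^{-\alpha})\,dz<\infty .
\end{equation}
These measures satisfy Definition~\ref{def}(i). Moreover, for $D=\D$ and $f\in C(\ol\D)$,
\begin{equation}\label{eq:cond}
 \E[\Xi(f)\giv\F_n]=\int_{O_n}f\,r_{O_n}^{-\alpha}\,dz .
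\end{equation}
\end{prop}

\begin{proof}
First let $D=\D$ and $f\in C(\ol\D)$ with $|f|\le1$. In the decomposition
\[
 \mu_s(f)=\mu_s(f\one_{\D\setminus O_n})+\sum_{Q\in\CQ_n}\mu_s(f\one_{Q^\Gamma}),
\]
the first term is $\F_n$-measurable by~(b). The terms of the sum are independent given $\F_n$, by~(a) and~\eqref{eq:local}. Cells have diameter less than $2^{1-n}$, so
\begin{equation}\label{eq:var}
 \E\big[(\mu_s(f)-\E[\mu_s(f)\giv\F_n])^2\big]\le\sum_{Q\in\CQ_n}\E[\mu_s(Q)^2]
 \le2^{(1-n)\beta}\,\E[I(\mu_s)].
\end{equation}
By~(a) and~\eqref{eq:ssw} we also have
\[
 \E[\mu_s(f)\giv\F_n]=\mu_s(f\one_{\D\setminus O_n})+\int_{O_n}f\,r_{O_n}^{-s}\,dz .
\]
As $s\uparrow\alpha$, the first term tends to $0$ in $L^1$ by Lemma~\ref{lem:crossing}. The second tends in $L^1$ to the right side of~\eqref{eq:cond}, because $r_{O_n}^{-s}$ increases to $r_{O_n}^{-\alpha}$ and
\[
 \E\int_{O_n}r_{O_n}^{-s}\,dz\le\E[\mu_s(\D)]\le\int_\D r^{-\alpha}\,dz<\infty .
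\]
Combining this with~\eqref{eq:var} and~\eqref{eq:energy}, we get
\[
 \limsup_{s,s'\uparrow\alpha}\E|\mu_s(f)-\mu_{s'}(f)|\le C2^{-n\beta/2}\qquad\text{for every }n.
\]
Hence $\mu_s(f)$ converges in $L^1$, and the conditional expectation of the limit given $\F_n$ is the right side of~\eqref{eq:cond}.

Choose a deterministic sequence $s_k\uparrow\alpha$ along which the convergence is almost sure for all $f$ in a countable dense subset of $C(\ol\D)$ containing $1$. Then $\mu_{s_k}$ a.s.\ converges weakly to a finite measure $\Xi$ on $\ol\D$, which is a function of $\Gamma$. For each $f\in C(\ol\D)$, the $L^1$ limit above must be $\Xi(f)$. This proves~\eqref{eq:cond} and shows that $\Xi$ has intensity $r(z)^{-\alpha}dz$. In particular $\Xi(\partial\D)=0$ a.s.

For a general domain, pick a conformal map $\varphi\colon\D\to D$ and set
\[
 \Xi^\Gamma(f)=\Xi^{\varphi^{-1}(\Gamma)}\big((f\circ\varphi)\,|\varphi'|^d\big).
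\]
This measure has intensity $r_D(z)^{-\alpha}dz$. If $f\in C_c(D)$, then $(f\circ\varphi)|\varphi'|^{2-s}$ tends uniformly to $(f\circ\varphi)|\varphi'|^d$, so~\eqref{eq:covs} gives $\mu_s^\Gamma(f)\to\Xi^\Gamma(f)$ in $L^1$. It follows that any two choices of $\varphi$ a.s.\ give the same measure, and the chain rule yields~(i). Finally, both $\E|\mu_s(f)|$ and $\E|\Xi(f)|$ are at most $\int_D|f|(1+r_D^{-\alpha})\,dz$. Since $C_c(D)$ is dense for this norm, \eqref{eq:limit} follows.
\end{proof}

We let $\p_D$ be the law of $(\Gamma,\Xi^\Gamma)$.

\subsection{Support, positivity and the Markov property}

\begin{lem}\label{lem:positive}
Almost surely, $\Xi$ is supported on $\Upsilon$ and $\Xi(D)>0$.
\end{lem}

\begin{proof}
By covariance we may take $D=\D$. On the open set $\D\setminus\Upsilon$, the density $X_s(z)\le\dist(z,\Upsilon\cup\partial\D)^{-s}/m(s)$ tends to $0$ locally uniformly. Hence $\Xi(\D\setminus\Upsilon)=0$.

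For $\epsilon<1/2$ let $A=\{1-\epsilon<|z|<1\}$, and let $|A|$ be its area. Then $\E[\Xi(A)]\ge(2\epsilon)^{-\alpha}|A|$. By~\eqref{eq:limit}, Fatou's lemma and Proposition~\ref{prop:two},
\[
 \operatorname{Var}\Xi(A)\le C\iint_{A\times A}|z-w|^{-2\alpha}\,dz\,dw\le C|A|^2 .
\]
The last step follows by integrating over the angles, since $2\alpha<1$ and $|z-w|\ge\frac12\big|\frac z{|z|}-\frac w{|w|}\big|$ on $A\times A$. Chebyshev's inequality gives $\p[\Xi(\D)=0]\le C\epsilon^{2\alpha}$, and we let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{lem:markov}
The family $(\p_D)$ satisfies Definition~\ref{def}(ii).
\end{lem}

\begin{proof}
Let $V$ be the component of $U^\Gamma$ containing a fixed point, with $V=\emptyset$ if there is none, and let $\CG=\sigma(\Gamma\setminus\Gamma_V)$. The set $V$ is $\CG$-measurable, and by the restriction property the conditional law of $(\Gamma_V,\Xi^{\Gamma_V})$ given $\CG$ is $\p_V$. It therefore suffices to show that $\Xi|_V=\Xi^{\Gamma_V}$ and that $\Xi|_{D\setminus V}$ is $\CG$-measurable.

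Let $f\in C_c(D)$. By~\eqref{eq:local},
\[
 \E\int_V|f|\,r_V^{-s}\,dz=\E[\mu_s(|f|\one_V)]\le\int_D|f|\,(1+r_D^{-\alpha})\,dz .
\]
Fatou's lemma shows that $\int_V|f|(1+r_V^{-\alpha})\,dz<\infty$ a.s. We can thus apply~\eqref{eq:limit} in $V$, conditionally on $\CG$, to get $\mu_s(f\one_V)\to\Xi^{\Gamma_V}(f)$ in probability. Consequently
\[
 \Xi(f)-\Xi^{\Gamma_V}(f)=\lim_{s\uparrow\alpha}\mu_s(f\one_{D\setminus V})\qquad\text{in probability.}
\]
The right side vanishes on the event that $f$ is supported in $V$. Letting $f$ range over a suitable countable family, we obtain $\Xi|_V=\Xi^{\Gamma_V}$ a.s. The left side then equals $\Xi(f\one_{D\setminus V})$, and the right side is $\CG$-measurable by~\eqref{eq:local}.
\end{proof}

\section{Uniqueness of the $\CLE$ volume measure}\label{sec:unique}

Let $(\wt\p_D)$ be any volume measure on $\CLE_\kappa$. Following \cite{MS}, we first find its intensity and then compare conditional expectations.

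\subsection{Form of the intensity}

\begin{lem}\label{lem:intensity}
There is $K\ge0$ such that, for every $D$ and $(\Gamma,\wt\Xi)\sim\wt\p_D$, the intensity of $\wt\Xi$ is $Kr_D(z)^{-\alpha}dz$.
\end{lem}

\begin{proof}
Let $\nu$ be the intensity for $D=\D$. It is a Radon measure by~(iii). Every M\"obius map $\varphi$ of $\D$ satisfies $r\circ\varphi=|\varphi'|\,r$, so by~(i) the measure $r^{-d}\nu$ is M\"obius invariant. An invariant Radon measure on a homogeneous space is unique up to a constant factor \cite[Section~2.6]{Fol}. Hence $r^{-d}\nu$ is a multiple of the hyperbolic area $r^{-2}dz$. This proves the claim in $\D$, and~(i) transfers it to every $D$ with the same constant.
\end{proof}

\subsection{Proof of uniqueness}

\begin{prop}\label{prop:unique}
If $(\Gamma,\wt\Xi)\sim\wt\p_D$, then $\wt\Xi=K\Xi^\Gamma$ a.s., with $K$ as in Lemma~\ref{lem:intensity}.
\end{prop}

\begin{proof}
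By covariance we may take $D=\D$. Let $f\in C_c(\D)$ be non-negative. Each component $V$ of $O_n$ is a component of $Q^\Gamma$ for some cell $Q$, and $\Gamma\setminus\Gamma_V$ determines the $n$-crossing loops. Hence~(ii) and Lemma~\ref{lem:intensity} give $\E[\wt\Xi(f\one_V)\giv\F_n]=K\int_Vf\,r_V^{-\alpha}\,dz$. We sum over the components, labelling each by its first rational point in a fixed enumeration. By~\eqref{eq:cond},
\[
 \E[\wt\Xi(f)\giv\F_n]\ge\E[\wt\Xi(f\one_{O_n})\giv\F_n]
 =K\int_{O_n}f\,r_{O_n}^{-\alpha}\,dz=K\,\E[\Xi(f)\giv\F_n].
\]
Both $\wt\Xi(f)$ and $\Xi(f)$ are integrable functions of $\Gamma$. Letting $n\to\infty$, martingale convergence gives $\wt\Xi(f)\ge K\Xi(f)$ a.s. The two sides have the same mean, so they are a.s.\ equal. Countably many such $f$ determine a Radon measure, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Proposition~\ref{prop:limit} provides measures determined by $\Gamma$ which satisfy (i) and~(iii). They are non-zero and supported on $\Upsilon$ by Lemma~\ref{lem:positive}, and they satisfy~(ii) by Lemma~\ref{lem:markov}. Uniqueness is Proposition~\ref{prop:unique}.
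\end{proof}

\end{document}
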